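\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Met}{\mathcal{M}}
\newcommand{\Banach}{\mathcal{B}}
\newcommand{\Graphs}{\mathcal{G}}
\newcommand{\Corr}{\mathcal{R}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\setsep}{:\;}

\begin{document}

\title[Complexity of distances via weighted graphs]{Complexity of distances:
A short proof via weighted graphs and the vertices of the $\ell_1$ ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

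\begin{abstract}
C\'uth, Doucha and Kurka proved that the Gromov-Hausdorff, Banach-Mazur, Kadets,
Lipschitz, net and Hausdorff-Lipschitz distances reduce to one another and to
the uniform distance. We give a short elementary proof of their theorem. One
tree construction reduces all six distances to a distance between weighted
graphs, and one renorming of $\ell_1$ gives all the reductions into Banach
spaces. In addition, every reduction obtained is continuous, injective and
bi-Lipschitz on small distances.
\end{abstract}
\maketitle

\section*{Introduction}

There are many ways of measuring how far apart two metric spaces or two Banach
spaces are. C\'uth, Doucha and Kurka \cite{CDK1,CDK2} proposed to compare them
by means of \emph{Borel-uniformly continuous reductions}. These are Borel
assignments under which two objects are close for the first distance exactly
when their images are close for the second one, see
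Definition~\ref{def:reduction}. The purpose of this paper is to give a simpler
proof of the main theorem of \cite{CDK2}.

\begin{thm}\label{thm:main}
Let $0<p<q$ and consider the following distances.
\begin{itemize}
\item On Polish metric spaces: the {\bf Gromov-Hausdorff}, {\bf Lipschitz} and
{\bf Hausdorff-Lipschitz} distances, and the restrictions of the first one to
the spaces whose non-zero distances lie in $[p,\infty)$, in $(0,q]$, or in
$[p,q]$.
\item On separable Banach spaces: the {\bf Gromov-Hausdorff}, {\bf Kadets},
{\bf Banach-Mazur}, {\bf Lipschitz} and {\bf net} distances.
\end{itemize}
Then
\begin{enumerate}
\item any two of them are Borel-uniformly continuous bi-reducible;
\item each of them is Borel-uniformly continuous reducible to the {\bf uniform}
distance on separable Banach spaces.
\end{enumerate}
Moreover, all the reductions can be chosen continuous, injective and
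bi-Lipschitz on small distances.
\end{thm}

The last sentence is a by-product of the new proof. In \cite{CDK2}, Lipschitz
estimates are obtained for only some of the reductions.

We compare every distance with a single distance $\sigma$ between weighted
graphs on $\Nat$, which up to normalization is an orbit pseudometric from
\cite{CDK1}. Two things make the argument short.

The first concerns the reductions into Banach spaces, which are the hardest part
of the original proof. In \cite[Section 4]{CDK2} a metric is written into an
equivalent norm on $\ell_2$, and it is recovered from the Kadets distance by an
eight-step geometric argument followed by a combinatorial one. The nonlinear
distances are then reached through two theorems of Kalton and Ostrovskii
\cite[Theorems 3.6 and 3.7]{KO}, which involves ultraproducts, the Mazur-Ulam
theorem and the fact that $\ell_2$ is a $\mathcal K$-space. We keep the idea of
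writing the weights into a norm through pairs of coordinates, but we renorm
$\ell_1$. The vectors $\pm e_n$ are then sharp vertices of the unit ball. The
part of the ball within distance $r$ of such a vertex has diameter about $r$,
while at points away from the vertices it has diameter about $2r$. This is a
property of the metric alone, so the graph is recovered directly from the
weakest of the distances and no linearization is needed.

The second concerns the opposite direction. In \cite{CDK2} the Lipschitz,
Banach-Mazur and Kadets distances each have their own construction of a metric
space, and the restrictions of the Gromov-Hausdorff distance are handled by
\cite[Theorem 11]{CDK1}. We write each distance as the least distortion of a
correspondence between two \emph{countable} structures, and we code all
countable structures by the same tree.

Several ingredients have predecessors. Distortion with respect to a family of
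functions is the formalism of Hanson \cite{Han}, who builds on \cite{BDNT} and
also treats the Lipschitz and Banach-Mazur distances. The functions we use for
these two distances are chosen so that one can pass to dense subsets. They are
modelled on the hyperbolic cone of Bonk and Schramm \cite{BS}, and they replace
the dyadic scales of \cite{CDK2}. Coding countable structures by graphs is a
classical device, see \cite{Gao}. The closest result to our
Theorem~\ref{thm:tree} is Kurka's theorem \cite[Theorem 1.1]{Ku}, which reduces
a much larger class of orbit pseudometrics to the Gromov-Hausdorff distance by a
longer argument based on a theorem of Melleray. Lemma~\ref{lem:K} is
essentially \cite[Theorem 2.3]{KO}, Lemmas~\ref{lem:HL} and~\ref{lem:net} are
variants of results in \cite[Section 1]{CDK2}, and Lemma~\ref{lem:chain}
collects known inequalities, cf.\ \cite[Proposition 2.1]{DK}. We prove all these
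lemmas. The only result used without proof is the textbook Fact~\ref{fact:GH}.

Section~\ref{sec:prelim} introduces the distances and describes them by
correspondences. Section~\ref{sec:tree} reduces them to $\sigma$.
Sections~\ref{sec:metric} and~\ref{sec:banach} reduce $\sigma$ to the distances
between metric spaces and between Banach spaces, respectively, and
Section~\ref{sec:remarks} contains a few comments.

\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Coding of metric spaces, Banach spaces and graphs}

We use the codings of \cite{CDK2}. Let $\Met\subseteq\Rea^{\Nat\times\Nat}$ be
the set of metrics on $\Nat$, where $d$ stands for the completion $M_d$ of
$(\Nat,d)$. Its subsets $\Met_p$, $\Met^q$ and $\Met_p^q$ consist of the metrics
whose non-zero values lie in $[p,\infty)$, $(0,q]$ and $[p,q]$, respectively.

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. Let $V$ be the
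set of rational vectors in $c_{00}$, and let $\Banach\subseteq\Rea^V$ be the set
of restrictions to $V$ of norms on $c_{00}$. A code $\nu\in\Banach$ stands for
the completion $X_\nu$ of $(V,\nu)$. A distance between two codes means the
distance between the spaces they stand for.

A \emph{weighted graph} is an element of $\Graphs=[0,1]^{[\Nat]^2}$. Writing
$S_\infty$ for the group of permutations of $\Nat$, we put
\[
\sigma(f,g)=\inf_{\pi\in S_\infty}\ \sup_{n\neq m}
\big|f(n,m)-g(\pi(n),\pi(m))\big|,\qquad f,g\in\Graphs.
\]
All these spaces of codes carry the topology of pointwise convergence.

\subsection{Reductions}

Let $a,b\in[0,\infty]$ be quantities depending on a pair of objects. We write
$a\lesssim b$ if $\min\{a,1\}\leq Cb$ for a constant $C$ independent of the
pair, and $a\approx b$ if $a\lesssim b\lesssim a$. Both relations are
transitive. To prove $a\lesssim b$, it suffices to find $C$ and
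$\varepsilon_0>0$ such that $b<\varepsilon\leq\varepsilon_0$ implies
$a\leq C\varepsilon$.

\begin{defin}\label{def:reduction}
Let $\rho$ and $\rho'$ be distances on spaces of codes $Z$ and $Z'$. Following
\cite{CDK1}, a Borel map $\Phi:Z\to Z'$ is a \emph{Borel-uniformly continuous
reduction} of $\rho$ to $\rho'$ if for each $\varepsilon>0$ there is $\delta>0$
such that, for all $x,y\in Z$,
\[
\rho(x,y)<\delta\Rightarrow\rho'(\Phi x,\Phi y)<\varepsilon
\quad\text{and}\quad
\rho'(\Phi x,\Phi y)<\delta\Rightarrow\rho(x,y)<\varepsilon.
\]
Two distances are \emph{bi-reducible} if there are reductions in both
directions. A map $\Phi$ is \emph{bi-Lipschitz on small distances} if
$\rho(x,y)\approx\rho'(\Phi x,\Phi y)$. We write $\rho\preceq\rho'$ if there is
a continuous injection with this property.
\end{defin}

Such an injection is a Borel-uniformly continuous reduction, and $\preceq$ is
transitive.

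\subsection{Structures and correspondences}

A \emph{type} is a countable family $(k_i)_{i\in I}$ of positive integers. A
\emph{structure} of this type on a set $A$ is a family $P$ of arbitrary
functions $P_i:A^{k_i}\to\Rea$. A \emph{correspondence} between sets $A$ and
$A'$ is a relation $\Corr\subseteq A\times A'$ that projects onto both of them.

\begin{defin}
Let $P$ and $Q$ be structures of the same type on $A$ and $A'$. The
\emph{distortion} of a correspondence $\Corr$ between $A$ and $A'$ is
\[
\dis\Corr=\sup\big\{|P_i(a_1,\dots,a_{k_i})-Q_i(b_1,\dots,b_{k_i})|\setsep
i\in I,\ a_j\Corr b_j\text{ for }j\leq k_i\big\}.
\]
We denote by $\Delta(P,Q)$ the infimum of $\dis\Corr$ over all correspondences.
\end{defin}

Composing correspondences shows that $\Delta$ satisfies the triangle inequality.
Each row of the following table assigns a structure to a metric space $(M,d)$ or
to a Banach space $X$. The first column names the resulting distance $\Delta$
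between two such spaces. Here $\Rat_+=\Rat\cap(0,\infty)$, and the arguments in
the third and fourth rows are pairs $(x,s)$, $(y,t)$, $(z,r)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 &\text{set}&\text{functions}\\ \hline
\Delta_{GH}&M&d(x,y)\\
\Delta_{K}&B_X&\|\sum_{j\leq k}a_jx_j\|\quad
 (k\in\Nat,\ a\in\Rat^k,\ \sum_j|a_j|\leq1)\\
\Delta_{L}&M\times\Rat_+&\log(d(x,y)+s+t)\\
\Delta_{BM}&X\times\Rat_+&\log(\|x-y\|+s+t),\ \ \log(\|x+y-z\|+s+t+r)\\
\Delta_{HL}&M&\log(1+d(x,y))
\end{array}
\]

\subsection{The distances}

\subsubsection{Gromov-Hausdorff distance}

The distance $\rho_{GH}(M,N)$ is the infimum of the Hausdorff distances between
isometric copies of $M$ and $N$ in a common metric space. For Banach spaces one
puts $\rho_{GH}^\Banach(X,Y)=\rho_{GH}(B_X,B_Y)$.

\begin{fact}[{\cite[Theorem 7.3.25]{BBI}}]\label{fact:GH}
For metric spaces, $2\rho_{GH}=\Delta_{GH}$.
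\end{fact}

\subsubsection{Kadets distance}

The distance $\rho_K(X,Y)$ is the infimum of the Hausdorff distances between
$B_X$ and $B_Y$ when $X$ and $Y$ are placed linearly and isometrically in a
common Banach space.

\begin{lemma}\label{lem:K}
For Banach spaces, $\rho_K=\Delta_K$.
\end{lemma}
\begin{proof}
If $B_X$ and $B_Y$ are at Hausdorff distance less than $\varepsilon$ in a common
Banach space, then $\{(x,y)\in B_X\times B_Y\setsep\|x-y\|<\varepsilon\}$ is a
correspondence of distortion at most $\varepsilon$.

Conversely, let $\dis\Corr\leq\varepsilon$. Let $S:c_{00}(\Corr)\to X$ and
$T:c_{00}(\Corr)\to Y$ be the linear maps sending the basis vector indexed by
$(x,y)\in\Corr$ to $x$ and to $y$, respectively. By homogeneity and continuity,
$\big|\|Sa\|-\|Ta\|\big|\leq\varepsilon\|a\|_1$ for all $a$. Consider the
seminorm
\[
\|(x,y)\|=\inf_a\big(\|x-Sa\|+\|y+Ta\|+\varepsilon\|a\|_1\big)
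\]
on $X\oplus Y$. For $y=0$ the expression in parentheses is at least
$\|x-Sa\|+\|Sa\|\geq\|x\|$, and it equals $\|x\|$ at $a=0$. So
$\|(x,0)\|=\|x\|$, and likewise $\|(0,y)\|=\|y\|$. If $x\Corr y$, the
corresponding basis vector shows that $\|(x,0)-(0,y)\|\leq\varepsilon$.
Factoring out the kernel and completing, we get $\rho_K(X,Y)\leq\varepsilon$.
\end{proof}

\subsubsection{Lipschitz and Banach-Mazur distances}

For $\lambda\geq1$, call a bijection \emph{$\lambda$-bi-Lipschitz} if both it
and its inverse are $\lambda$-Lipschitz. The distance $\rho_L(M,N)$ is the
infimum of $\log\lambda$ over such bijections $M\to N$. On $\Banach$ we denote
it by $\rho_L^\Banach$. The distance $\rho_{BM}(X,Y)$ is the infimum of
$\log(\|T\|\|T^{-1}\|)$ over linear isomorphisms $T$ of $X$ onto $Y$. Since $T$
can be rescaled, $\frac12\rho_{BM}(X,Y)$ is the infimum of $\log\lambda$ over
\emph{linear} $\lambda$-bi-Lipschitz bijections.

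\begin{lemma}\label{lem:L}
For complete metric spaces, $\rho_L=\Delta_L$. For Banach spaces,
$\rho_{BM}=2\Delta_{BM}$.
\end{lemma}
\begin{proof}
If $T$ is a $\lambda$-bi-Lipschitz bijection, linear in the second case, then
the graph of $(x,s)\mapsto(Tx,s)$ has distortion at most $\log\lambda$.

Conversely, let $\dis\Corr\leq\log\lambda$. Whenever $(x,s)\Corr(x',s')$ and
$(y,t)\Corr(y',t')$, we have
\begin{equation}\label{eq:cone}
\lambda^{-1}\big(d(x,y)+s+t\big)\leq d(x',y')+s'+t'\leq
\lambda\big(d(x,y)+s+t\big).
\end{equation}
These inequalities remain true on the closure $\overline\Corr$ of $\Corr$ in
$(M\times\Rea)\times(N\times\Rea)$. Put
$T=\{(x,x')\setsep(x,0)\,\overline\Corr\,(x',0)\}$. Given $x\in M$, choose
$(x'_n,s'_n)$ related to $(x,\frac1n)$. Then
$d(x'_n,x'_m)+s'_n+s'_m\leq\lambda(\frac1n+\frac1m)$. So $s'_n\to0$, the points
$x'_n$ converge to some $x'$, and $(x,x')\in T$. By symmetry, $T$ is a
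correspondence between $M$ and $N$. By \eqref{eq:cone} with $s=t=s'=t'=0$, it is
the graph of a $\lambda$-bi-Lipschitz bijection.

In the second case, the same passage to the closure for the ternary function
gives $\|Tx+Ty-Tz\|\leq\lambda\|x+y-z\|$. Thus $T$ is additive, and being
continuous it is linear.
\end{proof}

\subsubsection{Hausdorff-Lipschitz and net distances}

The distance $\rho_{HL}(M,N)$ is the infimum of
$\rho_{GH}(M,M')+\rho_L(M',N')+\rho_{GH}(N',N)$ over metric spaces $M',N'$. A
\emph{net} is a subset that is $a$-separated and $b$-dense for some $a,b>0$. For
Banach spaces, $\rho_N(X,Y)$ is the infimum of the Lipschitz distances between a
net in $X$ and a net in $Y$.

We call $\Corr$ a \emph{$(\lambda,c)$-correspondence} between two metric spaces
if it is a correspondence and, whenever $x\Corr x'$ and $y\Corr y'$,
\[
d(x',y')\leq\lambda d(x,y)+c\quad\text{and}\quad d(x,y)\leq\lambda d(x',y')+c.
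\]
Thus $\Delta_{HL}$ is the infimum of $\log(1+c)$ over those $c>0$ for which a
$(1+c,c)$-correspondence exists.

\begin{lemma}\label{lem:HL}
For metric spaces, $\rho_{HL}\approx\Delta_{HL}$.
\end{lemma}
\begin{proof}
Let $\rho_{HL}(M,N)<\varepsilon\leq1$. By Fact~\ref{fact:GH}, we can go from $M$
to $N$ by a correspondence changing distances by at most $2\varepsilon$, then an
$e^\varepsilon$-bi-Lipschitz bijection, and then another such correspondence.
The composition is an
$(e^\varepsilon,2\varepsilon(1+e^\varepsilon))$-correspondence, hence a
$(1+8\varepsilon,8\varepsilon)$-correspondence. So
$\Delta_{HL}(M,N)\leq8\varepsilon$.

Conversely, let $\Corr$ be a $(1+c,c)$-correspondence. The metrics of $M$ and
$N$ pull back to pseudometrics $d_1$ and $d_2$ on the set $\Corr$. On pairs of
distinct points of $\Corr$ put
\[
d_1'=d_1+3c,\qquad d_2'=\min\{(1+c)d_1',\ d_2+4c\}.
\]
Clearly $d_1'$ is a metric. Since $(1+c)d_1\geq d_2-c$, we have
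$d_2+2c\leq d_2'\leq d_2+4c$, and these bounds imply the triangle inequality for
$d_2'$. Since $(1+c)(d_2+4c)\geq d_1+3c$, we have
$d_1'/(1+c)\leq d_2'\leq(1+c)d_1'$. Taking $M'=(\Corr,d_1')$ and
$N'=(\Corr,d_2')$, and applying Fact~\ref{fact:GH} to the two projections, we
obtain $\rho_{HL}(M,N)\leq\frac32c+\log(1+c)+2c\leq5c$.
\end{proof}

\begin{lemma}\label{lem:net}
For Banach spaces $X$ and $Y$, both $\rho_N(X,Y)$ and $\Delta_{HL}(X,Y)$ equal
the infimum of $\log\lambda$ over those $\lambda>1$ for which there is a
$(\lambda,c)$-correspondence between $X$ and $Y$ with some $c>0$.
\end{lemma}
\begin{proof}
Multiplying a $(\lambda,c)$-correspondence by the scalar $(\lambda-1)/c$ gives a
$(\lambda,\lambda-1)$-correspondence. This proves the assertion about
$\Delta_{HL}$.

Let $T$ be a $\lambda$-bi-Lipschitz bijection between $b$-dense nets. The pairs
$(x,y)$ such that $\|x-z\|\leq b$ and $\|y-Tz\|\leq b$ for some $z$ in the first
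net form a $(\lambda,2b(\lambda+1))$-correspondence. Conversely, let $\Corr$ be
a $(\lambda,c)$-correspondence. Take $b>c$ and a maximal $b$-separated set
$\Net\subseteq X$, and choose $T:\Net\to Y$ with $z\,\Corr\,Tz$ for all $z$.
Then
\[
\lambda^{-1}(1-c/b)\|z-z'\|\leq\|Tz-Tz'\|\leq(\lambda+c/b)\|z-z'\|,
\qquad z,z'\in\Net.
\]
The set $T(\Net)$ is separated and $(\lambda b+c)$-dense, so it is a net.
Letting $b\to\infty$ gives $\rho_N(X,Y)\leq\log\lambda$.
\end{proof}

\subsubsection{Uniform distance}

For a map $u$ between Banach spaces let
\[
\Lip_\infty u=\inf_{\eta>0}\ \sup_{\|x-y\|\geq\eta}
\frac{\|u(x)-u(y)\|}{\|x-y\|}.
\]
The distance $\rho_U(X,Y)$ is the infimum of
$\log(\Lip_\infty u\cdot\Lip_\infty u^{-1})$ over uniform homeomorphisms $u$ of
$X$ onto $Y$. The next lemma places all our distances between Banach spaces
between $\rho_{GH}^\Banach$ and $\rho_{BM}$.

\begin{lemma}\label{lem:chain}
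We have $\rho_{GH}^\Banach\leq\rho_K\lesssim\rho_{BM}$ and
$\rho_{GH}^\Banach\lesssim2\rho_N\leq\rho_U\leq2\rho_L^\Banach\leq\rho_{BM}$.
\end{lemma}
\begin{proof}
All but three of the inequalities are immediate from the definitions.

(1) $\rho_K\lesssim\rho_{BM}$. Let $T:X\to Y$ be an isomorphism with
$\|T\|\leq1$ and $\|T^{-1}\|\leq1+c$. The relation
$\{(x,y)\in B_X\times B_Y\setsep\|Tx-y\|\leq c\}$ contains the pairs $(x,Tx)$
and $(T^{-1}y/(1+c),y)$, so it is a correspondence. As
$0\leq\|x\|-\|Tx\|\leq c$ on $B_X$, it shows that $\Delta_K(X,Y)\leq2c$. Now use
Lemma~\ref{lem:K}.

(2) $\rho_{GH}^\Banach\lesssim\rho_N$. Let $\Corr$ be a $(1+c,c)$-correspondence
between $X$ and $Y$ with $c\leq1$, translated so that $0\Corr0$. The pairs
$(x,y)\in\Corr$ with $x\in B_X$ or $y\in B_Y$ form a correspondence between sets
$A$ and $A'$ such that $B_X\subseteq A\subseteq(1+2c)B_X$ and
$B_Y\subseteq A'\subseteq(1+2c)B_Y$. These sets have diameter at most $6$, so
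distances change by at most $7c$. Hence
$\rho_{GH}(B_X,B_Y)\leq2c+\frac72c+2c$. Now use Lemma~\ref{lem:net}.

(3) $2\rho_N\leq\rho_U$. Let $u$ witness that $\rho_U(X,Y)<2\log\lambda$. After
multiplying $u$ by a scalar, $\Lip_\infty u$ and $\Lip_\infty u^{-1}$ are both
less than $\lambda$. So, for some $\eta>0$, both maps expand distances that are
at least $\eta$ by a factor of at most $\lambda$. If $\|x-y\|<\eta$, passing
through a point at distance $2\eta$ from $x$ gives
$\|u(x)-u(y)\|\leq5\lambda\eta$, and similarly for $u^{-1}$. Thus the graph of
$u$ is a $(\lambda,5\lambda\eta)$-correspondence, and Lemma~\ref{lem:net}
applies.
\end{proof}

\section{Reductions from pseudometrics on \texorpdfstring{$\Met$}{M} and
\texorpdfstring{$\Banach$}{B} to weighted graphs}\label{sec:tree}

Fix a type $(k_i)_{i\in I}$ and a countably infinite set $A$. We give the space
of all structures of this type on $A$ the topology of pointwise convergence.

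\begin{thm}\label{thm:tree}
There is a continuous injection $P\mapsto f_P$ of this space into $\Graphs$ such
that $\sigma(f_P,f_Q)=\frac13\min\{\Delta(P,Q),1\}$ for all $P$ and $Q$.
\end{thm}
\begin{proof}
We replace correspondences by permutations, then a structure by one function on
finite sequences, and finally this function by a graph.

Fix a map $h:\Nat\to A$ under which every point has infinitely many preimages.
Each $\pi\in S_\infty$ gives a correspondence
$\Corr_\pi=\{(h(n),h(\pi(n)))\setsep n\in\Nat\}$, and every correspondence
$\Corr\subseteq A\times A$ arises in this way. Indeed, all fibres of the two
projections $\Corr\times\Nat\to A$ are countably infinite. So these projections
can be written as $h\circ\alpha$ and $h\circ\beta$ with bijections
$\alpha,\beta:\Corr\times\Nat\to\Nat$, and $\pi=\beta\circ\alpha^{-1}$ works.

Let $\chi(x)=\max\{0,\min\{x,1\}\}$, and note that
\begin{equation}\label{eq:chi}
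\sup_{t\in\Rat}|\chi(x-t)-\chi(y-t)|=\min\{|x-y|,1\},\qquad x,y\in\Rea.
\end{equation}
Choose pairwise distinct integers $l(i,t)\geq k_i$ for $(i,t)\in I\times\Rat$.
Define $F_P:\Nat^{<\omega}\to[0,1]$ by
\[
F_P(n_1,\dots,n_{l(i,t)})=\chi\big(P_i(h(n_1),\dots,h(n_{k_i}))-t\big),
\]
and by $F_P=0$ on sequences of all other lengths. If permutations act on
sequences entrywise, then \eqref{eq:chi} gives
\begin{equation}\label{eq:F}
\sup_{s\in\Nat^{<\omega}}|F_P(s)-F_Q(\pi s)|=\min\{\dis\Corr_\pi,1\}.
\end{equation}

The vertex set of $f_P$ is the disjoint union $W=\Nat\sqcup\Nat^{<\omega}$,
enumerated once and for all. For $s\in\Nat^{<\omega}$ and $n\in\Nat$, the
\emph{tree edge} $\{s,s^\frown n\}$ gets the weight
$\frac23+\frac13F_P(s^\frown n)$, and the \emph{label edge} $\{n,s^\frown n\}$
gets the weight $\frac13$. All other pairs get the weight $0$. The map
$P\mapsto f_P$ is continuous, and it is injective by \eqref{eq:chi}.

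Each $\pi\in S_\infty$ induces a permutation of $W$ preserving both kinds of
edges. By \eqref{eq:F}, the infimum defining $\sigma(f_P,f_Q)$, when restricted
to the induced permutations, equals $\frac13\min\{\Delta(P,Q),1\}\leq\frac13$.
It remains to show that a permutation $\theta$ of $W$ is induced whenever
\[
|f_P(v,w)-f_Q(\theta v,\theta w)|<\tfrac13\quad\text{for all }v\neq w.
\]
Such a $\theta$ preserves tree edges, label edges and pairs of weight $0$. The
elements of $\Nat$ are exactly the vertices on no tree edge, so $\theta$
restricts to a permutation $\pi$ of $\Nat$. The empty sequence is the only
vertex on no label edge, so it is fixed. Hence $\theta$ acts as an automorphism
of the rooted tree $\Nat^{<\omega}$, and $\theta(s^\frown n)$ is a child of
$\theta(s)$. This child is joined to $\pi(n)$ by a label edge, so it is
$\theta(s)^\frown\pi(n)$. By induction, $\theta(s)=\pi s$ for all $s$.
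\end{proof}

\begin{cor}\label{cor:upper}
We have $\rho\preceq\sigma$ whenever $\rho$ is one of $\rho_{GH}$, $\rho_L$,
$\rho_{HL}$ on $\Met$, or one of $\rho_{GH}^\Banach$, $\rho_K$, $\rho_{BM}$,
$\rho_L^\Banach$, $\rho_N$ on $\Banach$.
\end{cor}
\begin{proof}
By Fact~\ref{fact:GH} and Lemmas~\ref{lem:K}--\ref{lem:net}, we have
$\rho\approx\Delta$ for one of the structures in the table, built over $M_d$,
$X_\nu$ or $B_{X_\nu}$. In each case there is a map $j$ from a fixed countable
set onto a dense subset of this space: the inclusion of $\Nat$, the inclusion of
$V$, or $V\ni v\mapsto v/\max\{1,\nu(v)\}$. Pull the structure back along $j$,
leaving the factor $\Rat_+$ unchanged if it is present.

The countable structure so obtained is at $\Delta$-distance zero from the
original one. Indeed, given $\eta>0$, relate $v$ to $x$ if $d(j(v),x)<\eta$. In
the presence of $\Rat_+$, relate $(v,s)$ to $(x,s)$ if $d(j(v),x)<\eta s$. In
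every row of the table this is a correspondence of distortion at most $2\eta$.
Hence $\rho\approx\Delta$ holds for the countable structures too.

The countable structure determines the code, because it determines $d$, or $\nu$,
or $\min\{1,\nu\}$ and hence $\nu$ by homogeneity. It also depends continuously
on the code. For the unit balls this uses the joint continuity of
$(\nu,a)\mapsto\nu(\sum_{i\leq k}a_iv_i)$ on $\Banach\times\Rea^k$ for fixed
$v_i\in V$. That holds because this function is continuous in $\nu$ for rational
$a$, and Lipschitz in $a$ with the locally bounded constant $\sum_i\nu(v_i)$.
Now apply Theorem~\ref{thm:tree}.
\end{proof}

\section{Reductions from weighted graphs to pseudometrics on
\texorpdfstring{$\Met$}{M}}\label{sec:metric}

\begin{thm}\label{thm:metric}
Let $0<p<q$, and let $\rho$ be one of $\rho_{GH}$, $\rho_L$, $\rho_{HL}$
restricted to $\Met_p^q$. Then $\sigma\preceq\rho$.
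\end{thm}
\begin{proof}
Put $a=\min\{p,q-p\}$ and $d_f(n,m)=p+af(n,m)$ for $n\neq m$. These values lie
in $[p,2p]\cap[p,q]$, so $d_f$ is a complete metric, and $f\mapsto d_f$ is a
continuous injection of $\Graphs$ into $\Met_p^q$. A permutation that changes
weights by at most $\varepsilon$ changes distances by at most $a\varepsilon$,
and so it is $(1+\varepsilon)$-bi-Lipschitz. Since
$\rho_{HL}\leq\min\{\rho_{GH},\rho_L\}$, we get
\[
\rho_{HL}(d_f,d_g)\leq\rho(d_f,d_g)\lesssim\sigma(f,g).
\]
On the other hand, a $(1+c,c)$-correspondence between $(\Nat,d_f)$ and
$(\Nat,d_g)$ changes distances by at most $c(1+q)$. If this number is less than
$p$, the correspondence is the graph of a permutation, and
$\sigma(f,g)\leq c(1+q)/a$. Hence $\sigma(f,g)\lesssim\rho_{HL}(d_f,d_g)$ by
Lemma~\ref{lem:HL}.
\end{proof}

\section{Reductions from weighted graphs to pseudometrics on
\texorpdfstring{$\Banach$}{B}}\label{sec:banach}

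\begin{thm}\label{thm:banach}
We have $\sigma\preceq\rho$ whenever $\rho$ is one of $\rho_{GH}^\Banach$,
$\rho_K$, $\rho_{BM}$, $\rho_L^\Banach$, $\rho_N$, $\rho_U$.
\end{thm}

For $f\in\Graphs$, let $X_f$ be the space $\ell_1$ with the norm
\[
\|x\|_f=\sup_{n\neq m}\Big(|x_n|+\frac9{10}\sum_{k\neq n}|x_k|
+\frac{f(n,m)}{20}\,|x_m|\Big),
\]
and let $B_f$ be its unit ball. Let $(e_n)$ be the unit vector basis and
$E=\{\pm e_n\setsep n\in\Nat\}$. Each expression under the supremum is a
weighted $\ell_1$-norm with weights in $[\frac9{10},1]$. Inspecting the weights,
we see that $\|e_n\|_f=1$ and
\begin{gather}
|x_n|+\tfrac9{10}\textstyle\sum_{k\neq n}|x_k|\leq\|x\|_f\leq\|x\|_1
\quad\text{for every }n,\label{eq:a}\\
\|z-u\|_f\leq\|z\|_f-\tfrac9{10}\|u\|_1
\quad\text{if each $u_k$ lies between $0$ and $z_k$},\label{eq:b}\\
\|e_n\pm e_m\|_f=\tfrac{19}{10}+\tfrac1{20}f(n,m)
\quad\text{for }n\neq m.\label{eq:c}
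\end{gather}
By \eqref{eq:c}, the graph can be read from the distances in $E$. The next lemma
locates $E$ in the metric space $B_f$ by means of the quantity
\[
D_f(z,r)=\diam\{x\in B_f\setsep\|x-z\|_f\leq r\},
\]
where the diameter is taken in $X_f$.

\begin{lemma}\label{lem:vertex}
Let $z\in B_f$ and $0<r\leq\frac12$.
\begin{enumerate}
\item If $z\in E$, then $D_f(z,r)\leq\frac{10}9r$.
\item If $D_f(z,r)\leq\frac{17}{10}r$, then $\|z-a\|_f<3r$ for some $a\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $z=e_n$. Let $x\in B_f$ and $\|x-e_n\|_f\leq r$. Put
$s=1-x_n$ and $w=\frac9{10}\sum_{k\neq n}|x_k|$. Applying \eqref{eq:a} to $x$
and to $x-e_n$ gives $w\leq s$ and $w\leq r-s$, that is,
$|s-\frac r2|+w\leq\frac r2$. Therefore
\[
\big\|x-(1-\tfrac r2)e_n\big\|_f\leq|s-\tfrac r2|+\tfrac{10}9w\leq\tfrac59r.
\]
So all such points $x$ lie in one ball of radius $\frac59r$.

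(2) If $\|z\|_f\leq1-r$, the points $z\pm re_1$ would give $D_f(z,r)\geq2r$.
Hence $\|z\|_1\geq\|z\|_f>1-r>\frac r2$. Let $n$ be the least index with
$\sum_{k\leq n}|z_k|\geq\frac r2$.

Suppose that also $\sum_{k>n}|z_k|\geq\frac r2$. Scale down the restrictions of
$z$ to $\{k\leq n\}$ and to $\{k>n\}$ to get disjointly supported vectors $u$
and $v$ with $\|u\|_1=\|v\|_1=\frac r2$. By \eqref{eq:a} and \eqref{eq:b}, the
points
\[
x=z-u+\tfrac9{10}v,\qquad y=z-v+\tfrac9{10}u
\]
belong to $B_f$ and are within distance $r$ of $z$. But
\[
\|x-y\|_f=\tfrac{19}{10}\|u-v\|_f\geq\tfrac{19}{10}\cdot\tfrac9{10}\,r
>\tfrac{17}{10}r,
\]
a contradiction. Consequently $\sum_{k\neq n}|z_k|<r$, and so
$1-2r<|z_n|\leq1$. This gives $\|z-\operatorname{sgn}(z_n)e_n\|_1<3r$, and
\eqref{eq:a} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
We assign to $f$ the restriction of $\|\cdot\|_f$ to $V$, which is a code for
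$X_f$. This map is injective by \eqref{eq:c}. It is continuous, because for a
vector supported in $\{1,\dots,l\}$, $l\geq2$, the supremum defining the norm is
attained with $n,m\leq l$. By Lemma~\ref{lem:chain}, it suffices to prove that
\[
\rho_{BM}(X_f,X_g)\leq2\sigma(f,g)\quad\text{and}\quad
\sigma(f,g)\lesssim\rho_{GH}(B_f,B_g).
\]

If $|f(n,m)-g(\pi(n),\pi(m))|\leq\varepsilon$ for all $n\neq m$, then the
operator from $X_f$ to $X_g$ given by $e_n\mapsto e_{\pi(n)}$ and its inverse
have norm at most $1+\varepsilon$, since corresponding weights differ by at most
this factor. This proves the first inequality.

For the second one, let $2\rho_{GH}(B_f,B_g)<\varepsilon\leq\frac1{1000}$. By
Fact~\ref{fact:GH}, there is a correspondence $\Corr$ between $B_f$ and $B_g$
that changes distances by at most $\varepsilon$. Suppose that $a\in E$ and
$a\Corr y$. Points of $B_g$ within $4\varepsilon$ of $y$ correspond to points of
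$B_f$ within $5\varepsilon$ of $a$. So Lemma~\ref{lem:vertex}(1) gives
\[
D_g(y,4\varepsilon)\leq D_f(a,5\varepsilon)+\varepsilon
\leq\tfrac{59}9\varepsilon<\tfrac{17}{10}\cdot4\varepsilon.
\]
By Lemma~\ref{lem:vertex}(2), $y$ is within $12\varepsilon$ of a point of $E$.
The same holds with the two balls interchanged. Therefore
\[
\mathcal S=\big\{(a,b)\in E\times E\setsep\|a-x\|_f\leq12\varepsilon
\text{ and }\|b-y\|_g\leq12\varepsilon\text{ for some }(x,y)\in\Corr\big\}
\]
is a correspondence between $(E,\|\cdot\|_f)$ and $(E,\|\cdot\|_g)$. It changes
distances by at most $49\varepsilon<\frac1{20}$.

In either norm, the distance between two points of $E$ is $0$ if they are equal,
is $2$ if they are opposite, and lies in $[\frac{19}{10},2-\frac1{20}]$
otherwise. So $\mathcal S$ preserves these three cases, which means that it is
the graph of an odd bijection of $E$. Thus there is $\pi\in S_\infty$ such that
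$\mathcal S$ sends each $e_n$ to $e_{\pi(n)}$ or to $-e_{\pi(n)}$. By
\eqref{eq:c},
\[
|f(n,m)-g(\pi(n),\pi(m))|\leq20\cdot49\varepsilon\quad\text{for all }n\neq m,
\]
and so $\sigma(f,g)\leq980\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be a distance from the list, and let $\rho'$ be a distance from the
list or $\rho_U$. Corollary~\ref{cor:upper} gives $\rho\preceq\sigma$, since a
reduction defined on $\Met$ can be restricted to $\Met_p$, $\Met^q$ or
$\Met_p^q$. Theorems~\ref{thm:metric} and~\ref{thm:banach} give
$\sigma\preceq\rho'$, since $\Met_p^q$ is contained in $\Met_p$, $\Met^q$ and
$\Met$. Hence $\rho\preceq\rho'$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

All six distances in Theorem~\ref{thm:banach} are bounded on the family
$\{X_f\setsep f\in\Graphs\}$, and $\sigma\leq1$. So the map $f\mapsto X_f$ is
bi-Lipschitz at all distances, for each of the six.

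The route taken in \cite{CDK2} needs a base space near which
$\rho_{GH}^\Banach$ controls $\rho_K$. The space $\ell_1$ is not of this kind:
Kalton and Ostrovskii \cite{KO} observed that
$\rho_{GH}^\Banach(\ell_r,\ell_1)\to0$ as $r\to1^+$, while
$\rho_K(\ell_r,\ell_1)=1$. This causes no difficulty above, because we recover
only the set $E$ and never the linear structure.

Theorem~\ref{thm:tree} applies to any other distance that can be described by
correspondences between countable structures. We have no such description of
$\rho_U$, so the argument does not decide whether $\rho_U$ reduces to
$\rho_{GH}$, a question left open in \cite{CDK2}.

\begin{thebibliography}{99}

\bibitem{BDNT} I.~Ben Yaacov, M.~Doucha, A.~Nies and T.~Tsankov,
\emph{Metric Scott analysis}, Adv. Math. \textbf{318} (2017), 46--87.

\bibitem{BS} M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic
spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

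\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric
geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., Providence,
RI, 2001.

\bibitem{CDK1} M.~C\'uth, M.~Doucha and O.~Kurka, \emph{Complexity of distances:
Theory of generalized analytic equivalence relations}, J. Math. Log.
\textbf{23} (2023), no.~1; arXiv:1804.11164.

\bibitem{CDK2} M.~C\'uth, M.~Doucha and O.~Kurka, \emph{Complexity of distances:
Reductions of distances between metric and Banach spaces}, Israel J. Math.
\textbf{248} (2022), 383--439; arXiv:2004.11752.

\bibitem{DK} Y.~Dutrieux and N.~J.~Kalton, \emph{Perturbations of isometries
between $C(K)$-spaces}, Studia Math. \textbf{166} (2005), 181--197.

\bibitem{Gao} S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, Boca
Raton, FL, 2009.

\bibitem{Han} J.~Hanson, \emph{Approximate isomorphism of metric structures},
arXiv:2011.00588.

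\bibitem{KO} N.~J.~Kalton and M.~I.~Ostrovskii, \emph{Distances between Banach
spaces}, Forum Math. \textbf{11} (1999), 17--48.

\bibitem{Ku} O.~Kurka, \emph{Orbit pseudometrics and a universality property of
the Gromov-Hausdorff distance}, arXiv:2204.08375.

\end{thebibliography}

\end{document}
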